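# Gepner's conjectures on fusion rings and the twisted K-theory of compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact, simple, simply connected Lie group. We prove that the fusion ring of $G$ at every level is a global complete intersection over $\mathbb Z$. The stronger conjecture, that the fusion ideal is generated by the derivatives of a potential, is false over $\mathbb Z$. Even with arbitrarily many variables, potentials exist at all levels if and only if $G$ has type $A$, $C$ or $G_2$. We also prove the conjectured formula for the twisted K-theory of $G$, including the remaining cases $F_4,E_6,E_7,E_8$.

## 1. Introduction

Let $G$ have rank $n$, maximal torus $T$, Coxeter number $h$ and dual Coxeter number $h^\vee$. Its representation ring is a polynomial ring $R=\mathbb Z[x_1,\dots,x_n]$.

Baraglia and Hekmati [BH] reduce Hodgkin's theorem on $K^*(G)$ to two algebraic facts: $R(T)$ is free over $R$, and the augmentation ideal of $R$ is generated by a regular sequence. For K-theory twisted by $m=k+h^\vee\in H^3(G;\mathbb Z)$, one needs the second fact for the *fusion ideal* $I_m$ instead. Indeed, by Freed–Hopkins–Teleman [FHT], the equivariant twisted K-homology of $G$ is the level $k$ fusion ring, or Verlinde ring, $V_m=R/I_m$.

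Two conjectures about this ideal go back to Gepner [Ge]. We state them as in [Br, §3.4.1] and [D2].

* **(CI)** The ideal $I_m$ is generated by $n$ elements.
* **(P)** There is $\varphi\in\mathbb Q[x_1,\dots,x_n]$ whose partial derivatives lie in $R$ and generate $I_m$.

### Previous results

Potentials were found in type $A$ by Gepner, and in type $C$ in [BMRS, GS]. Bouwknegt and Ridout [BR] proved that these work over $\mathbb Z$. They also showed that potentials of the same special shape fail for the other groups. Over $\mathbb C$, potentials always exist [Ah].

Andersen [An] proved (CI) in rank two. For the other groups, Douglas [D2] gave generating sets of size bounded independently of the level, for example $2n-1$ generators for $\mathrm{Spin}(2n+1)$ and $26$ for $E_6$. To my knowledge, both conjectures were open for $\mathrm{Spin}(N)$ with $N\ge7$, and for $F_4,E_6,E_7,E_8$.

Braun [Br] computed the twisted K-theory of $G$ assuming (CI) and a formula of Bouwknegt–Dawson–Ridout [BDR] that was only partly proved. Douglas [D1] showed unconditionally that it is an exterior algebra tensored with a cyclic group. He found the order of that group for the classical groups and $G_2$. See [Ro, §2] for an account.

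### New results

**Theorem A.** *For every $G$ and every $m\ge h^\vee$, the ideal $I_m$ is generated by a regular sequence of length $n$.*

Call a ring *Jacobian* if it is isomorphic to $\mathbb Z[y_1,\dots,y_N]/(\partial_1\varphi,\dots,\partial_N\varphi)$ for some $N$ and some $\varphi\in\mathbb Q[y]$ with integral partial derivatives. Conjecture (P) would make $V_m$ Jacobian.

**Theorem B.**

1. *Let $G=\mathrm{Spin}(N)$ with $N\ge7$ and $p=2$, or let $G=F_4,E_6,E_7,E_8$ and $p=3$. There is an integer $r(G)$ such that $V_m$ is not Jacobian whenever $p^{r(G)}$ divides $m$. In particular, (P) is false.*
2. *For $G=G_2$, every $V_m$ is Jacobian, with eight variables.*

*Hence $V_m$ is Jacobian at all levels if and only if $G$ has type $A$, $C$ or $G_2$.*

Put $y(G)=\operatorname{lcm}(1,2,\dots,h-1)$, except that $y(C_n)=\operatorname{lcm}(1,2,\dots,n,1,3,\dots,2n-1)$.

**Theorem C.** *For every $G$ and every $m\ge1$, the twisted K-homology of $G$ is, as a $\mathbb Z/2$-graded group,*
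$$K_*(G,m)\cong \mathbb Z/c\otimes\Lambda^*(\mathbb Z^{n-1}),\qquad c=\frac{m}{\gcd(m,y(G))}.$$

For Theorem A we use Steinberg's basis of $R(T)$ to write down $n$ elements of $I_m$. Their Jacobian determinant turns out to be the quantity appearing in the Verlinde formula. An argument modelled on the Wiles–Lenstra criterion, as treated in [DRS], shows that they generate $I_m/I_m^2$. The obstruction in Theorem B is the Dynkin index, which we carry from high levels to low levels with a $p$-adic Cartier operator.

Our generators of $I_m/I_m^2$ are explicit. The global generators in Theorem A and the bound $r(G)$ are not. We do not decide whether two variables suffice for $G_2$.

## 2. Preliminaries

### 2.1 Notation

Let $W$ be the Weyl group, $P$ the weight lattice, $\alpha_i$ the simple roots, $\varpi_i$ the fundamental weights, $\rho=\sum\varpi_i$, and $\theta$ the highest root. Normalize the inner product by $(\theta,\theta)=2$. This identifies the coroot lattice with the lattice $L\subset P$ spanned by the long roots, and $L$ is dual to $P$.

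Put $S=R(T)=\mathbb Z[P]$, so that $R=S^W$, and take $x_i=\sum_{\mu\in W\varpi_i}e^\mu$. Let $\epsilon$ be evaluation at $1\in T$, and let
$$\Delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha}).$$
A point of $T$ is *regular* if $\Delta$ does not vanish there. The group $W$ acts freely on regular points.

We regard $S\otimes P$ as the module of $1$-forms on $T$, with $de^\lambda=e^\lambda\otimes\lambda$, and put $\partial_\beta g=(dg,\beta)$. A form $\eta$ is closed when $\partial_\beta(\eta,\beta')=\partial_{\beta'}(\eta,\beta)$ for all $\beta,\beta'\in L$. We have
$$dx_1\wedge\dots\wedge dx_n=\Delta\;\varpi_1\wedge\dots\wedge\varpi_n, \tag{1}$$
because the coefficient on the left is anti-invariant with highest term $e^\rho$.

### 2.2 The fusion ring

For $m\ge1$ let
$$F_m=\{t\in T: e^{m\beta}(t)=1\text{ for all }\beta\in L\},\qquad |F_m|=m^n[P:L].$$
Its regular elements are the *fusion points*. We use the following standard description [Be, FHT].

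The ideal $I_m$ consists of the elements of $R$ vanishing at all fusion points. The ring $V_m=R/I_m$ has as a $\mathbb Z$-basis the irreducible characters $\chi_\lambda$ with $(\lambda,\theta)\le m-h^\vee$. It is zero if $m<h^\vee$. The functional
$$\vartheta(v)=|F_m|^{-1}\sum_{t\in F_m^{\rm reg}/W}v(t)\,|\Delta(t)|^2$$
satisfies $\vartheta(\chi_\lambda\bar\chi_\mu)=\delta_{\lambda\mu}$ on this basis. Consequently, at each fusion point,
$$\sum_\lambda\chi_\lambda(t)\bar\chi_\lambda(t)=|F_m|/|\Delta(t)|^2. \tag{2}$$

### 2.3 Steinberg's basis

Steinberg [St] proved that $S$ is a free $R$-module with basis
$$v\Big(\prod_{i:\,v\alpha_i<0}e^{\varpi_i}\Big),\qquad v\in W.$$
Taking for $v$ the minimal representatives of the cosets of the stabilizer of $\varpi_j$, we see that this basis contains $1$ and every $e^\mu$ with $\mu\in W\varpi_j\setminus\{\varpi_j\}$. Let $u_i:S\to R$ be the coefficient of the basis element $e^{\varpi_i-\alpha_i}$. In particular, $u_i(1)=0$.

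**In this subsection $G$ is not of type $C$**, where type $C$ includes $A_1$ and $B_2$. The Cartan matrix then shows that every root is primitive in $P$. Choose $\beta_i\in L$ with $(\alpha_i,\beta_i)=-1$.

**Lemma 2.1.** *We have $u_i(\partial_{\beta_i}x_j)=\delta_{ij}$. Moreover, $(S\otimes P)^W=\bigoplus_j R\,dx_j$.*

*Proof.* The identity
$$\partial_\beta x_j=(\varpi_j,\beta)\,x_j\cdot1+\sum_{\mu\in W\varpi_j\setminus\{\varpi_j\}}(\mu-\varpi_j,\beta)\,e^\mu$$
is an expansion in Steinberg's basis. Hence $u_i(\partial_\beta x_j)=-\delta_{ij}(\alpha_i,\beta)$.

By (1), an invariant form is $\eta=\sum g_j\,dx_j$ with $g_j$ in the fraction field of $R$. Then $g_i=u_i((\eta,\beta_i))\in R$. ∎

The matrix of $W$-translates of Steinberg's basis is invertible at each regular point of the complexified torus, because the basis spans the functions on the free orbit of that point. So there are $c_{i,w}\in\mathbb Q\otimes S[1/\Delta]$ with $u_i(s)=\sum_w c_{i,w}\,w(s)$ for all $s\in S$. Lemma 2.1 becomes
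$$\sum_w c_{i,w}\,(w\beta_i,dx_j)=\delta_{ij}. \tag{3}$$
Define
$$f_i=u_i(e^{m\beta_i})=\sum_w c_{i,w}\,(e^{m\,w\beta_i}-1). \tag{4}$$
The first expression shows that $f_i\in R$, and the second that $f_i\in I_m$.

### 2.4 Completion at a prime

Let $G$ again be arbitrary. Fix a prime $p$ and an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. Let $\hat R$ be the completion of $R$ at $\mathfrak m=(p,\ker\epsilon)$.

The polynomial $\prod_w(X-e^{w\lambda})$ has coefficients in $R$, and $\epsilon$ sends it to $(X-1)^{|W|}$. Thus
$$e^\lambda-1\ \text{ is nilpotent in }\ S\otimes_{R,\epsilon}\mathbb Z. \tag{5}$$
It follows that $\hat S=S\otimes_R\hat R$ equals $\mathbb Z_p[[X_1,\dots,X_n]]$, where $X_i=e^{\varpi_i}-1$. By flatness, $\hat S^W=\hat R$.

Put $\hat I_m=I_m\hat R$ and $\hat V_m=\hat R/\hat I_m$. Let $F_m^{(p)}$ be the $p$-primary part of $F_m$.

**Lemma 2.2.** *The ideal $\hat I_m$ consists of the elements of $\hat R$ vanishing at the regular points of $F_m^{(p)}$. It depends only on the largest power of $p$ dividing $m$. We have $I_m\subset\mathfrak m$ if and only if $F_m^{(p)}$ contains a regular point.*

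*Proof.* The ring $\hat V_m$ is a direct factor of $V_m\otimes\mathbb Z_p$, so it is torsion-free and reduced. Its $\overline{\mathbb Q}_p$-points are the orbits of those fusion points at which evaluation is congruent to $\epsilon$. By (5), these are the fusion points of $p$-power order. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $V=\mathbb Z[x_1,\dots,x_n]/I$ be free of finite rank over $\mathbb Z$. Let $\vartheta:V\to\mathbb Z$ be a linear form for which $\vartheta(vv')$ is a perfect pairing, with dual bases $v_a,v^a$. Suppose that $E=\sum v_av^a$ is not a zero divisor. If $f_1,\dots,f_n\in I$ satisfy $\det(\partial f_i/\partial x_j)=\pm E$ in $V$, then they generate $I/I^2$.*

*Proof.* In $\mathbb Z[x]\otimes V$ write
$$f_i\otimes1=\sum_j b_{ij}\,(x_j\otimes1-1\otimes x_j).$$
Let $D$ be the image of $\det(b_{ij})$ in $V\otimes V$. By Cramer's rule, $D$ is killed by every $x_j\otimes1-1\otimes x_j$.

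Identify $V\otimes V$ with $\operatorname{End}_{\mathbb Z}V$ by sending $v\otimes v'$ to $v\,\vartheta(v'\,\cdot\,)$. Then $D$ becomes a $V$-linear map, and $C=\sum v_a\otimes v^a$ becomes the identity. Hence $D=(v\otimes1)C$ for some $v\in V$. Multiplying the two tensor factors gives $\pm E=vE$. Therefore $D=\pm C$.

Let $\pi:V\to\mathbb F$ be the quotient by a maximal ideal. Let $(O,\mathfrak n)$ be the local ring of $\mathbb F[x]$ at the corresponding point, with parameters $y_j=x_j-\pi(x_j)$, and put $J=IO$. Applying $\pi$ to the second tensor factor gives $f_i=\sum b'_{ij}y_j$. The image of $\det b'$ in $V\otimes\mathbb F$ is $\pm\sum v_a\,\pi(v^a)\neq0$. This element is killed by all the $y_j$, so it survives localization. Thus $\det b'\notin J$.

Take $M$ larger than the degrees of the $f_i$, with $\mathfrak n^{M-1}\subset J$. The elements $f_i'=f_i+y_i^M\in J$ form a system of parameters of $O$. For any system of parameters, the determinant of a matrix expressing it in terms of the $y_j$ generates the socle of the quotient (see [DRS, §2]). Here that determinant is congruent to $\det b'$ modulo $J$.

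So $J/(f')$ does not contain the one-dimensional socle of $O/(f')$, and must be zero. Since $f_i'\equiv f_i$ modulo $\mathfrak nJ$, the $f_i$ span $J/\mathfrak nJ$.

As $V$ is flat over $\mathbb Z$, we have $J/\mathfrak nJ=(I/I^2)\otimes_V\mathbb F$. Nakayama's lemma finishes the proof. ∎

**Proposition 3.2.** *If $G$ is not of type $C$, the elements $f_i=u_i(e^{m\beta_i})$ form a $V_m$-basis of $I_m/I_m^2$.*

*Proof.* Put $H_{ij}=\partial f_i/\partial x_j$ and $\Gamma_{ij}=(dx_i,dx_j)$. At a fusion point, differentiating (4) gives $df_i=m\sum_w c_{i,w}\,w\beta_i$. By (3), $(df_i,dx_j)=m\delta_{ij}$ there. In other words,
$$H\,\Gamma=m\cdot\mathrm{id}\quad\text{at every fusion point.} \tag{6}$$
By (1), $\det\Gamma=\Delta^2\det\big((\varpi_i,\varpi_j)\big)=\Delta^2/[P:L]$. Therefore, at fusion points,
$$\det H=|F_m|/\Delta^2=\pm|F_m|/|\Delta|^2,$$
with a sign independent of the point.

By (2), Lemma 3.1 applies, so the $f_i$ define a surjection $V_m^n\to I_m/I_m^2$. It is injective because $H$ is invertible at every fusion point. ∎

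*Proof of Theorem A.* The ideal $I_m$ is generated by $n$ elements in type $C$ by [BR], and in rank two by [An]. In the remaining cases $n\ge3$, and we use the following theorem of Mandal [Ma], which extends work of Mohan Kumar [MK]. Here $\mu$ denotes the minimal number of generators.

> If $A$ is noetherian, $I\subset A[X]$ contains a monic polynomial, and $\mu(I/I^2)\ge\dim(A[X]/I)+2$, then $\mu(I)=\mu(I/I^2)$.

Since $V_m$ is finite and free over $\mathbb Z$, it has dimension $1$, and $I_m$ contains a monic polynomial in $x_n$. Proposition 3.2 gives $\mu(I_m/I_m^2)=n\ge3$. Hence $\mu(I_m)=n$.

In all cases, $I_m$ has height $n$, and hence grade $n$, in the regular ring $R$. An ideal of grade $n$ generated by $n$ elements is generated by a regular sequence [Ka, Theorem 125]. ∎

## 4. Nonexistence of potentials

Throughout this section $(G,p)$ is as in Theorem B(1), and $q=p^r$.

### 4.1 The index and the operator $U$

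Put $\Omega=\bigoplus\hat R\,dx_i$. By Lemma 2.1 and flatness, $\Omega=(\hat S\otimes P)^W$. The rings $\hat R,\hat S$ and the module $\Omega$ are compact.

An invariant form $\eta$ vanishes at $1$, and its derivative there is a scalar. Define its *index* $\kappa(\eta)$ by
$$(\partial_\beta\eta)(1)=\kappa(\eta)\,\beta\qquad(\beta\in L).$$
For a character $\chi=\sum n_\lambda e^\lambda$, the number $\kappa(d\chi)=\frac12\sum n_\lambda(\lambda,\theta)^2$ is its Dynkin index. The greatest common divisor of all Dynkin indices is $2$ for $\mathrm{Spin}(N)$ with $N\ge7$. It is $6,6,12,60$ for $F_4,E_6,E_7,E_8$ (see [LS, §2]). Since $\kappa(\sum g_i\,dx_i)=\sum g_i(1)\kappa(dx_i)$, we obtain
$$\kappa(\Omega)\subset p\mathbb Z_p. \tag{7}$$

Write $P_p=P\otimes\mathbb Z_p$ and $L_p=L\otimes\mathbb Z_p$. The ring $\hat S=\varprojlim\mathbb Z_p[P/p^jP]$ is the ring of $\mathbb Z_p$-valued measures on $P_p$. In this picture $e^\lambda$ is a Dirac measure, $g(1)$ is the total mass of $g$, and $\partial_\beta$ is multiplication by the function $\lambda\mapsto(\lambda,\beta)$.

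Define continuous operators on $\hat S$ by
$$\psi(e^\lambda)=e^{p\lambda},\qquad U(e^\lambda)=\begin{cases}e^{\lambda/p}&\lambda\in pP,\\0&\text{otherwise,}\end{cases}$$
and let them act on the coefficients of forms. Then $\psi U$ is restriction of measures to $pP_p$, and
$$U(\psi(g)g')=g\,Ug',\qquad U\partial_\beta=p\,\partial_\beta U,\qquad (Ug)(s)=p^{-n}\sum_{t^p=s}g(t).$$
Both operators preserve closedness and $W$-invariance.

Let $Z_r$ be the set of closed forms in $\hat I_q\Omega$. By (1) and Lemma 2.2, these are the closed forms in $\Omega$ that vanish at the regular points of $F_q^{(p)}$. Every $p$-th root of a regular point is regular, so $U(Z_r)\subset Z_{r-1}$. For $\omega\in Z_r$ put
$$a_r(\omega)=\kappa(\omega)/p^r\in\mathbb Q_p.$$
Call $\omega\in Z_r$ *generating* if its $n$ coefficients in the basis $dx_i$ generate $\hat I_q$.

Let $\rho^\vee$ satisfy $(\alpha_i,\rho^\vee)=1$ for all $i$. For $q\ge h$, the $p$-primary part of $\exp(2\pi i\rho^\vee/q)$ is a regular point of $F_q^{(p)}$. So for large $r$ we have $\hat V_q\ne0$. By Proposition 3.2, the elements (4) with $m=q$ then form a minimal generating set of $\hat I_q$.

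**Lemma 4.1.** *Let $q=p^r$ be the largest power of $p$ dividing $m$. If $r$ is sufficiently large and $V_m$ is Jacobian, then $Z_r$ contains a generating form.*

*Proof.* As $r\to\infty$, the elements $u_i(e^{q\beta_i}-1)$ tend to $0$ in $\hat R$. So for large $r$, the ring $\hat V_m/p=\hat V_q/p$ has embedding dimension $n$.

Suppose $V_m=\mathbb Z[y]/(\partial\varphi)$. After translating $y$, we have $\hat V_q=\mathbb Z_p[[y]]/(\partial\varphi)$. The Hessian of $\varphi$ at the origin is symmetric and has corank $n$ modulo $p$. Choose linear coordinates $y=(y',y'')$ so that the $n$ directions $y'$ span its kernel modulo $p$. The $y''$-block of the Hessian is then invertible, so
$$\mathbb Z_p[[y]]/(\partial_{y''}\varphi)\cong\mathbb Z_p[[y']].$$
The pullback of $d\varphi$ to this ring is a closed form whose coefficients generate the kernel of $\mathbb Z_p[[y']]\to\hat V_q$.

Lift this surjection to a homomorphism $\mathbb Z_p[[y']]\to\hat R$. The lift is an isomorphism on cotangent spaces modulo $p$, hence an isomorphism. It carries our form to a generating element of $Z_r$. ∎

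**Lemma 4.2.**

(a) *A closed form $\eta\in\hat S\otimes P$ supported off $pP_p$ equals $dg$ for a unique $g\in\hat S$ supported off $pP_p$.*

(b) *Put $\ell_\lambda=\log e^\lambda\in\mathbb Q_p[[X]]$. Then $1,\ell_{\varpi_1},\dots,\ell_{\varpi_n}$ are linearly independent over $\hat S$.*

*Proof.* (a) On each nonzero class modulo $pP_p$, choose $\beta\in L$ for which the function $(\lambda,\beta)$ takes unit values. On that class, $g$ must be the measure $(\eta,\beta)$ divided by this function. Closedness gives $dg=\eta$.

(b) Suppose $g_0+\sum g_i\ell_{\varpi_i}=0$. These series converge on the open unit polydisc, and the logarithms vanish at all points of $p$-power order. So $g_0$ vanishes at all such points, which forces $g_0=0$. Applying $\partial_{\alpha_i^\vee}$ gives a relation of the same kind whose first coefficient is $g_i$. Hence $g_i=0$. ∎

### 4.2 High levels

**Proposition 4.3.** *There is $r_0$ such that, for all $r\ge r_0$ and $\omega\in Z_r$:*

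(i) *$a_r(\omega)-a_{r-1}(U\omega)\in p\mathbb Z_p$;*

(ii) *if $\omega$ is generating, then $a_r(\omega)\in\mathbb Z_p^\times$.*

*Proof.* Take any sequence $\omega_r\in Z_r$, with $r\to\infty$ through an infinite set. For (ii), assume that all its members are generating. It suffices to prove the assertions along a subsequence.

*Step 1: passage to the limit.* With $f_j$ as in (4) for $m=q$, write
$$\omega_r=\sum_{i,j}A^{(r)}_{ij}f_j\,dx_i,\qquad A^{(r)}\in M_n(\hat R).$$
By compactness we may assume that $A^{(r)}\to A$. In case (ii), each $A^{(r)}$ relates two minimal generating sets, so it is invertible. Then $A$ is invertible too.

Put $\gamma^{(r)}_{j,w}=c_{j,w}\sum_iA^{(r)}_{ij}dx_i$, and define $\gamma_{j,w}$ from $A$ in the same way. Since $\Delta$ divides $\psi\Delta$, the operator $U$ extends to $\hat S[1/(p\Delta)]$ by
$$U(g/\Delta^N)=U\big(g\,(\psi\Delta/\Delta)^N\big)/\Delta^N.$$
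By (4),
$$\omega_r=\sum_{j,w}(e^{q\,w\beta_j}-1)\,\gamma^{(r)}_{j,w},\qquad U\omega_r=\sum_{j,w}(e^{(q/p)\,w\beta_j}-1)\,U\gamma^{(r)}_{j,w}.$$
Now $(e^{q\lambda}-1)/q\to\ell_\lambda$ coefficientwise in $\mathbb Q_p[[X]]$. Hence
$$\frac{\omega_r}{q}\to\omega_\infty=\sum_{j,w}\ell_{w\beta_j}\gamma_{j,w},\qquad \frac{U\omega_r}{q/p}\to\omega'_\infty=\sum_{j,w}\ell_{w\beta_j}U\gamma_{j,w}.$$
At first this convergence holds coefficientwise after multiplication by a fixed power $\Delta^N$. It then holds without that factor, because each coefficient of a power series $g$ is a fixed linear function of finitely many coefficients of $\Delta^Ng$. In particular, $\omega_\infty$ is closed.

Let $\mathbf A$ be the $W$-equivariant endomorphism of $\hat S[1/\Delta]\otimes P$ with $\mathbf A(dx_j)=\sum_iA_{ij}dx_i$. By (3), $\mathbf A(\xi)=\sum_{j,w}(w\beta_j,\xi)\gamma_{j,w}$. Therefore
$$\omega_\infty=\sum_i\ell_{\varpi_i}\,\mathbf A(\alpha_i^\vee),\qquad \omega'_\infty=\sum_i\ell_{\varpi_i}\,U\big(\mathbf A(\alpha_i^\vee)\big). \tag{8}$$

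*Step 2: symmetry.* The equation $d\omega_\infty=0$ reads
$$\sum_i\varpi_i\wedge\mathbf A(\alpha_i^\vee)+\sum_i\ell_{\varpi_i}\,d\big(\mathbf A(\alpha_i^\vee)\big)=0.$$
By Lemma 4.2(b), the first sum vanishes and each $\mathbf A(\alpha_i^\vee)$ is closed. Thus the bilinear form $B(\beta,\beta')=(\mathbf A\beta,\beta')$ is symmetric, and $\partial_{\beta''}B(\beta,\beta')$ is symmetric in all three arguments.

*Step 3: $B$ has no poles.* By (1), $B(L,L)\subset\Delta^{-1}\hat S$. Since roots are primitive, the elements $e^\alpha-1$ with $\alpha>0$ are pairwise non-associate primes of $\hat S$. Localize at one of them. The residue field has characteristic zero.

The reflection $s_\alpha$ acts trivially on the residue field, and by $-1$ on the uniformizer modulo its square. So a nonzero $s_\alpha$-invariant function has even valuation. For $\xi,\xi'\perp\alpha$, the functions $B(\alpha,\alpha)$ and $B(\xi,\xi')$ are $s_\alpha$-invariant and have at most simple poles. They are therefore regular.

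If $B(\alpha,\xi)$ had a simple pole, then $\partial_\alpha B(\alpha,\xi)$ would have a double pole. But this derivative equals $\partial_\xi B(\alpha,\alpha)$, which is regular. Hence $B(L,L)\subset\hat S$.

*Step 4: conclusion.* By $W$-invariance, the values of $B$ and $UB$ at $1$ are $a\,(\ ,\ )$ and $a'(\ ,\ )$ for scalars $a,a'$. These lie in $\mathbb Z_p$, since two long roots have inner product $-1$. By (8),
$$a_r(\omega_r)\to a,\qquad a_{r-1}(U\omega_r)\to a'.$$
Also $\mathbf A(1)=a\cdot\mathrm{id}$, so $a^n=(\det A)(1)$. This proves (ii).

For each $\beta'\in L$, the form $\beta\mapsto(B-\psi UB)(\beta,\beta')$ is closed and supported off $pP_p$. By Lemma 4.2(a), there is a unique $\eta\in\hat S\otimes P$ supported off $pP_p$ with
$$\partial_\beta(\eta,\beta')=(B-\psi UB)(\beta,\beta').$$
Uniqueness makes $\eta$ invariant. Evaluating at $1$ gives $a-a'=\kappa(\eta)$, which lies in $p\mathbb Z_p$ by (7). This proves (i). ∎

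### 4.3 Limits also vanish at singular points

**Proposition 4.4.** *Fix $r_0$. Suppose that $\omega_r\in Z_r$ and $U^{r-r_0}\omega_r\to\eta$ in $\Omega$, along a sequence $r\to\infty$. Then $\eta$ vanishes at every point of $F^{(p)}_{p^{r_0}}$.*

*Proof.* Let $s$ be such a point, and let $\Pi$ be the set of positive roots with $e^\alpha(s)=1$. Their reflections fix $s$, so $\eta(s)$ is orthogonal to $\Pi$. It remains to show that $(\eta(s),\beta)=0$ for every $\beta\in L$ orthogonal to $\Pi$.

Put $N=p^{r-r_0}$ and choose $t_0$ with $t_0^N=s$. Let $\mathcal O$ be the ring generated over $\mathbb Z_p$ by the values of characters at $t_0$. On the $N$-torsion subgroup $T[N]$, expand
$$\omega_r(t_0t)=\sum_{\lambda\in P/NP}b_\lambda\,e^\lambda(t),\qquad b_\lambda\in\mathcal O\otimes P.$$
Then $b_0=(U^{r-r_0}\omega_r)(s)$. The derivations $\partial_\beta$ act on $(\mathcal O/N)[P/NP]$, so closedness gives
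$$(\lambda,\beta')(b_\lambda,\beta)\equiv(\lambda,\beta)(b_\lambda,\beta')\pmod N\qquad(\beta'\in L). \tag{9}$$

The coset $t_0T[N]$ lies in $F_q^{(p)}$. A point of it is regular unless $e^\alpha=1$ there for some $\alpha\in\Pi$. So $\omega_r\prod_{\alpha\in\Pi}(1-e^\alpha)$ vanishes on the whole coset. Taking the constant Fourier coefficient expresses $b_0$ as an $\mathcal O$-linear combination of the $b_{-\mu}$, where $\mu$ runs over the sums of nonempty subsets of $\Pi$.

These $\mu$ form a fixed finite set of nonzero vectors orthogonal to $\beta$. By (9), $(\mu,\beta')(b_{-\mu},\beta)\equiv0$ modulo $N$ for all $\beta'\in L$. Hence $(b_{-\mu},\beta)\to0$ as $r\to\infty$, and so $(b_0,\beta)\to0$. ∎

### 4.4 Forms vanishing at all points

**Proposition 4.5.** *If $\eta\in\Omega$ is closed and vanishes on all of $F_q^{(p)}$, then $\kappa(\eta)\in pq\,\mathbb Z_p$.*

*Proof.* The inclusions $F_4\subset E_6\subset E_7\subset E_8$ preserve the normalized inner products on coroot lattices. Restriction to the maximal torus of the group $F_4$ therefore preserves closedness, Weyl invariance and $\kappa$. For that group $[P:L]=4$, so $F_q^{(3)}$ is the $q$-torsion subgroup of its torus, and the restricted form vanishes there. It is thus enough to treat the groups $F_4$ and $\mathrm{Spin}(N)$.

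We use induction on $r$. The case $r=0$ is (7). For $r\ge1$, the form $U\eta$ satisfies the hypothesis at level $q/p$, so
$$\kappa(\psi U\eta)=p\,\kappa(U\eta)\in pq\,\mathbb Z_p.$$
By Lemma 4.2(a), $\eta-\psi U\eta=dg$ for an invariant measure $g$ supported off $pP_p$. We must show that $a=\kappa(dg)/q$ lies in $p\mathbb Z_p$.

Let $c$ run over the cosets of $qL_p$ in $P_p$ that lie outside $pP_p$, and pick $\lambda_c\in c$. Below, $\int_c$ denotes integration over $c$ against $g$. Since $F_q^{(p)}$ is dual to $P_p/qL_p$, the hypothesis gives $\int_c\lambda=0$. For $x\in L_p$ put
$$E_c(x)=\frac1q\int_c(\lambda,x)\,\lambda=\int_c(\lambda,x)\,\frac{\lambda-\lambda_c}{q}\ \in L_p.$$
Then $\sum_cE_c=a\cdot\mathrm{id}$ and $E_{wc}=wE_cw^{-1}$. Moreover,
$$E_c(x)\equiv(\lambda_c,x)\,\mu_c\pmod{pL_p},\qquad \mu_c=\int_c\frac{\lambda-\lambda_c}{q}=-\frac{g(c)}q\lambda_c\ \in L_p\cap\mathbb Q_p\lambda_c. \tag{10}$$

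*The group $F_4$, with $p=3$.* Here $L_3=P_3$, so $\mu_c\in\mathbb Z_3\lambda_c$. Let $w$ be the fourth power of a Coxeter element. It satisfies $1+w+w^2=0$, since the exponents are $1,5,7,11$. Taking traces and grouping the cosets into $w$-orbits gives
$$4a\equiv\sum_{wc=c}(\lambda_c,\mu_c)\pmod3.$$
If $wc=c$, then $(1-w)\lambda_c\in3P_3=(1-w)^2P_3$. So $\lambda_c=(1-w)\nu$ with $\nu\in P_3$, and $(\lambda_c,\lambda_c)=3(\nu,\nu)\equiv0$. Thus $a\equiv0$ modulo $3$.

*The group $\mathrm{Spin}(N)$, with $p=2$.* In standard orthonormal coordinates,
$$L=\{z\in\mathbb Z^n:\textstyle\sum z_i\text{ even}\},\qquad P=\mathbb Z^n\cup(\mathbb Z+\tfrac12)^n.$$
Take $x=(2,0,\dots,0)\in L\setminus2L$. Let $w\in W$ change the signs of the first two coordinates.

If $\lambda_c$ has integral coordinates, then (10) gives $E_c(x)\in2L_2$.

Otherwise $\mu_c\in2\mathbb Z_2\lambda_c$, so $E_c(x)\in2P_2$. The element $w$ acts trivially on $2P/2L$, and $wx=-x$. Hence $E_{wc}(x)\equiv E_c(x)$ modulo $2L_2$. Also $wc\ne c$, because $\lambda_c-w\lambda_c$ has odd first coordinate.

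These terms therefore cancel in pairs modulo $2L_2$. So $ax\in2L_2$, and $a$ is even. ∎

### 4.5 Proof of Theorem B(1)

Suppose the assertion fails. By Lemma 4.1, there are generating forms $\omega_r\in Z_r$ for arbitrarily large $r$. By Proposition 4.3(ii), followed by repeated use of (i), each number $a_{r_0}(U^{r-r_0}\omega_r)$ is a unit.

By compactness, a subsequence of $U^{r-r_0}\omega_r$ converges to a closed form $\eta\in\Omega$. Then $\kappa(\eta)/p^{r_0}$ is a unit. But Propositions 4.4 and 4.5 give $\kappa(\eta)\in p^{r_0+1}\mathbb Z_p$, a contradiction. ∎

## 5. Potentials for $G_2$

We prove Theorem B(2). Write $V=V_m$ and $I=I_m$.

The short roots are $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$, with $\sum\lambda_i=0$. At a fusion point, the three values $e^{m\lambda_i}$ equal one cube root of unity $\zeta$. The function $\tau=\zeta+\zeta^{-1}$ belongs to $V$. Indeed, $e^{m\lambda_1}+e^{-m\lambda_1}$ is constant on the $W$-orbit of each fusion point, so it agrees there with its Steinberg coefficient of $1$.

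Write $\langle a_0,a_1\rangle$ for the function on fusion points equal to $a_0$ where $\zeta=1$ and to $a_1$ elsewhere. Since $\tau=\langle2,-1\rangle$, this function lies in $V$ whenever $a_0,a_1$ are integers congruent modulo $3$.

Consider
$$\varphi_1=\frac1m\sum_{\alpha\text{ short}}e^{m\alpha},\qquad \varphi_2=-\sum_{\alpha\text{ long}}\ \sum_{j=1}^{m-1}\frac{e^{j\alpha}}j.$$
By Lemma 2.1, both have integral partial derivatives in $x_1,x_2$. For an $m$-th root of unity $z\ne1$,
$$\sum_{j=1}^{m-1}z^j=-1,\qquad\sum_{j=1}^{m-1}j\,(z^j+z^{-j})=-m.$$
It follows that both functions are critical at every fusion point. Their Hessians there, viewed as endomorphisms of $P\otimes\mathbb C$, are
$$m\tau\sum_i\lambda_i\otimes\lambda_i=m\tau\cdot\mathrm{id},\qquad m\sum_{\alpha>0\text{ long}}\alpha\otimes\alpha=3m\cdot\mathrm{id}.$$
By (6), their Hessian matrices in the coordinates $x_i$ are $\tau H$ and $3H$ modulo $I$. By Proposition 3.2, their gradients are therefore $\tau f$ and $3f$ modulo $I^2$, where $f=(f_1,f_2)$.

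Choose an integer $b\equiv7\pmod9$ prime to $m$, and an integer $b'$ with $bb'\equiv1\pmod{9m}$. The integral combination
$$\varphi_0=\frac{1-b^2}3\,\varphi_1+\frac{1+2b^2}9\,\varphi_2$$
has gradient $af$ modulo $I^2$, where $a=\langle1,b^2\rangle$. The elements
$$s=\langle1,b'\rangle,\qquad s'=\Big\langle0,\frac{1-(bb')^2}{3m}\Big\rangle$$
of $V$ satisfy $as^2+3ms'=1$. Lift them to $R$.

The form $3(\ ,\ )$ on $P$ is even and integral, so $3\Gamma$ has entries in $R$ and even diagonal. Introduce variables $v=(v_1,v_2)$ and $w=(w_1,w_2)$, and set
$$\Psi=\varphi_0+v\cdot f+s\,v\cdot w+\tfrac32\,s'\,w^{\mathsf T}\Gamma w.$$
Its partial derivatives are integral and lie in the ideal $J=(I,v,w)$ of $R[v,w]$. Modulo $J^2$ they are
$$\partial_x\Psi\equiv af+Hv,\qquad\partial_v\Psi\equiv f+sw,\qquad\partial_w\Psi\equiv sv+3s'\Gamma w.$$
The module $J/J^2$ is generated by $f,v,w$. Eliminating $f$ and using (6), the determinant of this linear system over $V$ is
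$$\pm\det\begin{pmatrix}H&-as\\ s&3s'\Gamma\end{pmatrix}=\pm(3ms'+as^2)^2=\pm1.$$
Thus $J=(\partial\Psi)+J^2$. By Nakayama's lemma, there is $e\in J$ with $(1-e)J\subset(\partial\Psi)$.

Finally add two variables and put $\varphi=\Psi+z\,(1-z'(1-e))$. The derivatives in $z$ and $z'$ impose $z'=(1-e)^{-1}$ and $z=0$. So the Jacobian ring of $\varphi$ is
$$R[v,w][(1-e)^{-1}]/(\partial\Psi)=R[v,w]/J=V.\qquad∎$$

## 6. Twisted K-theory

Now $G$ is arbitrary and $m\ge1$. Define $c(m)\ge0$ by $\epsilon(I_m)=c(m)\mathbb Z$.

### 6.1 The Bouwknegt–Dawson–Ridout formula

**Lemma 6.1.** *The ideal $I_m$ is generated by the coefficients of*
$$[m]=1+e^\theta+\dots+e^{(m-1)\theta}$$
*in an $R$-basis of $S$.*

*Proof.* Let $I'$ be the ideal generated by these coefficients. The element $[m]$ vanishes on the whole orbit of each fusion point, so $I'\subset I_m$.

The map $\mathcal D(s)=\Delta^{-1}\sum_w\det(w)\,w(s)$ from $S$ to $R$ is $R$-linear, so $\mathcal D([m]S)\subset I'$. Since $[m]$ divides $e^{m\theta}-1$, the function $\mu\mapsto\mathcal D(e^\mu)\bmod I'$ is anti-invariant under $W\ltimes mL$.

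This function vanishes on the walls of the dominant chamber. It also vanishes when $(\mu,\theta)=m$. In that case $\sum_{j=1}^{m-1}e^{\mu-j\theta}$ is $s_\theta$-invariant, so
$$\mathcal D(e^\mu)=\mathcal D\big(e^{\mu-(m-1)\theta}[m]\big)\in I'.$$
By the Weyl character formula, $R/I'$ is therefore spanned by the $\chi_\lambda$ with $(\lambda+\rho,\theta)<m$. These form a basis of $R/I_m$, so $I'=I_m$. ∎

**Proposition 6.2.** *We have $c(m)=m/\gcd(m,y(G))$.*

*Proof.* By Lemma 6.1, $c(m)$ is the largest integer dividing $[m]$ in the torsion-free ring $K=S\otimes_{R,\epsilon}\mathbb Z$. By (5), $z=e^\theta-1$ is nilpotent in $K$. Fix a prime $p$, and let $v(m)$ be the $p$-adic valuation of $c(m)$. We use the factorization
$$[mm']=[m]\sum_{j=0}^{m'-1}e^{jm\theta}.$$

(a) *If $p\nmid m'$, then $v(mm')=v(m)$.* The second factor is $m'$ plus a nilpotent, so it is a unit in $K\otimes\mathbb Z_{(p)}$.

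(b) *If $v(m)\ge1$, then $v(pm)=v(m)+1$.* Here $e^{m\theta}=1+z[m]=1+pN$ with $N$ nilpotent. So for $m'=p$ the second factor is $p$ times a unit.

(c) *If $v(pm)\ge2$, then $v(m)\ge1$.* In $K\otimes\mathbb Q$, the binomial series gives
$$[m]=\sum_{j\ge1}\binom{1/p}{j}z^{j-1}[pm]^j.$$
The $j$-th term has valuation at least $2j-j-v_p(j!)\ge1$.

Let $q_0$ be the least power of $p$ with $v(q_0)\ge1$. Since $v(1)=0$, statements (a)–(c) give
$$v(m)=\max\big(0,\ v_p(m)-v_p(q_0/p)\big).$$
By Lemma 2.2, $q_0$ is the least power $q$ of $p$ for which $F_q^{(p)}$ has a regular point.

If $q\ge h$, the $p$-primary part of $\exp(2\pi i\rho^\vee/q)$ is such a point. For the converse, let $d\in\{1,2,3\}$ be the ratio of the squared root lengths.

Suppose $p\ne d$. Since $d\alpha\in L$ for every root $\alpha$, a point of $F_q^{(p)}$ satisfies $e^{q\alpha}=1$ for all roots. A regular such point is conjugate to $\exp(2\pi i\xi)$ with all $(\alpha_i,\xi)\ge1/q$ and $(\theta,\xi)<1$. As $\theta$ has height $h-1$, this forces $q\ge h$.

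Suppose $p=d$. Then $[P:L]$ is a power of $p$, so $F_q^{(p)}=F_q$, and the condition is $q\ge h^\vee$. In types $B_n$ ($n\ge3$), $F_4$ and $G_2$, the intervals $[h^\vee,h)$ are $[2n-1,2n)$, $[9,12)$ and $[4,6)$. None contains a power of $p$. In type $C_n$, the condition is $q\ge n+1$.

Thus $q_0/p$ is the largest power of $p$ not exceeding $h-1$, with $h-1$ replaced by $n$ when $G=C_n$ and $p=2$. This is the $p$-part of $y(G)$. ∎

### 6.2 Proof of Theorem C

Theorem A and Proposition 6.2 supply the two hypotheses of Braun's computation [Br]. For completeness, we give a short version of his Koszul argument in the triangulated category $KK^G$ [MN]. Write $k^H_*(A)=KK^H_*(A,\mathbb C)$.

Let $D$ be the algebra of sections of the conjugation-equivariant Dixmier–Douady bundle of class $m$ on $G$. Then $K_*(G,m)=KK_*(D,\mathbb C)$. By [FHT] (see [Me] for this formulation),
$$k_1^G(D)=0,\qquad k_0^G(D)\cong R/I_m,$$
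with generator the class $e$ pushed forward from the identity of $G$. Group multiplication gives $\delta\in KK^G(D,D\otimes D)$ with $(e\otimes e)\circ\delta=e$.

For $g\in R=KK^G(\mathbb C,\mathbb C)$, choose an exact triangle $C(g)\to\mathbb C\xrightarrow{g}\mathbb C$. Let $g_1,\dots,g_n$ be a regular sequence generating $I_m$. If $m<h^\vee$, take all $g_i=1$. Since $g_ie=0$, the class $e$ lifts to morphisms $D\to C(g_i)$. Using $\delta$ repeatedly, we obtain
$$\Theta:D\to C=C(g_1)\otimes\dots\otimes C(g_n).$$
By regularity and the long exact sequences, $k_*^G(C)=R/I_m$ in degree zero. It is generated by the canonical morphism $C\to\mathbb C$, whose composite with $\Theta$ is $e$. Hence the cone $N$ of $\Theta$ satisfies $k_*^G(N)=0$.

The algebra $C(G/T)$ is $KK^G$-equivalent to $\mathbb C^{|W|}$ [RS, §3]. So $k_*^T(N)=KK_*^G(N,C(G/T))=0$. If $T''\subset T'$ are subtori with circle quotient, the Gysin sequence of $T'/T''$ shows that $k_*^{T'}(N)=0$ implies $k_*^{T''}(N)=0$. Descending to the trivial group, we find that $\Theta$ induces an isomorphism on nonequivariant K-homology.

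Nonequivariantly, $C(g_i)$ is $C(\epsilon(g_i))$. For integers $a,b$, the Künneth and universal coefficient theorems give
$$C(a)\otimes C(b)\simeq C(\gcd(a,b))\otimes C(0).$$
Therefore $C\simeq C(c(m))\otimes C(0)^{\otimes(n-1)}$. Since $C(0)$ is the sum of $\mathbb C$ and its suspension, the K-homology of $C$ is $\mathbb Z/c(m)\otimes\Lambda^*(\mathbb Z^{n-1})$. Proposition 6.2 completes the proof. ∎

## References

[Ah] O. Aharony, *Generalized fusion potentials*, Phys. Lett. B 306 (1993).

[An] T. B. Andersen, *Rank 2 fusion rings are complete intersections*, arXiv:1308.5832.

[BH] D. Baraglia, P. Hekmati, *A Fourier–Mukai approach to the K-theory of compact Lie groups*, arXiv preprint, 2014.

[Be] A. Beauville, *Conformal blocks, fusion rules and the Verlinde formula*, Israel Math. Conf. Proc. 9 (1996).

[BMRS] M. Bourdeau, E. Mlawer, H. Riggs, H. Schnitzer, *Topological Landau–Ginzburg matter from $Sp(N)_K$ fusion rings*, Mod. Phys. Lett. A 7 (1992).

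[BDR] P. Bouwknegt, P. Dawson, D. Ridout, *D-branes on group manifolds and fusion rings*, arXiv:hep-th/0210302.

[BR] P. Bouwknegt, D. Ridout, *Presentations of Wess–Zumino–Witten fusion rings*, arXiv:hep-th/0602057.

[Br] V. Braun, *Twisted K-theory of Lie groups*, arXiv:hep-th/0305178.

[DRS] B. de Smit, K. Rubin, R. Schoof, *Criteria for complete intersections*, in *Modular Forms and Fermat's Last Theorem*, Springer, 1997.

[D1] C. L. Douglas, *On the twisted K-homology of simple Lie groups*, Topology 45 (2006).

[D2] C. L. Douglas, *Fusion rings of loop group representations*, arXiv:0901.0391.

[FHT] D. Freed, M. Hopkins, C. Teleman, *Loop groups and twisted K-theory I*, arXiv:0711.1906.

[Ge] D. Gepner, *Fusion rings and geometry*, Comm. Math. Phys. 141 (1991).

[GS] D. Gepner, A. Schwimmer, *Symplectic fusion rings and their metric*, arXiv:hep-th/9204020.

[Ka] I. Kaplansky, *Commutative Rings*, University of Chicago Press, 1974.

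[LS] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic G-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).

[Ma] S. Mandal, *On efficient generation of ideals*, Invent. Math. 75 (1984), 59–67.

[Me] E. Meinrenken, *On the quantization of conjugacy classes*, arXiv:0707.3963.

[MN] R. Meyer, R. Nest, *The Baum–Connes conjecture via localisation of categories*, Topology 45 (2006).

[MK] N. Mohan Kumar, *On two conjectures about polynomial rings*, Invent. Math. 46 (1978), 225–236.

[Ro] J. Rosenberg, *A new approach to twisted K-theory of compact Lie groups*, arXiv:1708.05541.

[RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for equivariant K-theory and KK-theory*, Mem. Amer. Math. Soc. 62 (1986), no. 348.

[St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975).
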